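\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Multi-Base Representations of Given Weight]{Multi-Base Representations of Given Hamming Weight: Asymptotic Enumeration and a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
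A multi-base representation writes an integer $n$ as a sum of products of powers of $m\ge2$ coprime bases, each multiplied by a digit. Its cost in arithmetic is its Hamming weight, which is typically of order $(\log n)^m$. We count the representations of a prescribed weight $k$, down to the efficient range in which $k$ has order $\log n$. We obtain asymptotic formulas for every $n$ as soon as $k\ge(1/m+\eps)\log n$, and we show that the constant $1/m$ cannot be lowered. For almost all $n$, any positive constant suffices. When $k$ has order $\log n$, the main term contains a Dickman density and a singular series. The key step is a mean value theorem, with the optimal range of exponents, for exponential sums over Hardy--Littlewood--P\'olya sequences.
\end{abstract}

\maketitle

\section{Introduction and Background}

In the binary system, every positive integer is a sum of distinct powers of $2$ in exactly one way. If products of powers of several bases are admitted, for instance all numbers $2^\alpha3^\beta$, then an integer has many representations. Such \emph{multi-base systems} have been proposed for modular exponentiation and for scalar multiplication on elliptic curves, for two reasons. One can look for a representation with few non-zero digits, which saves group operations. One can also choose the representation at random, as a protection against side channel attacks. To have both benefits at once, one needs many representations \emph{with few non-zero digits}.

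Krenn, Ralaivaosaona and Wagner~\cite{KRW} found the asymptotic number of all representations of $n$ in a system with $m$ bases. They also proved a central limit theorem for the number of non-zero digits, the Hamming weight. Its mean has order $(\log n)^m$, so a typical representation is far more expensive than the binary one. The efficient representations lie in the extreme lower tail of the distribution, about which a central limit theorem says nothing.

Here we count the representations of each individual weight $k$. The problem resembles Waring's problem, with power products in place of perfect powers, and the central question is the same: how many summands are needed for the expected asymptotic formula to hold for every $n$? We show that the threshold is $(\log n)/m$. For the bases $2$, $3$, $5$ this is about $0.23\log_2n$, less than half of the average weight of a binary expansion. Below the threshold, the formula fails by a power of $n$ for some integers, but it remains true for almost all of them.

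Section~\ref{sec:existing} fixes the terminology and reviews earlier work, and Section~\ref{sec:main} states the results. Section~\ref{sec:gf} introduces the generating function. Sections~\ref{sec:layers} and~\ref{sec:tails} contain the exponential sum estimates, which are the main part of the work. They are applied in Sections~\ref{sec:circle} to~\ref{sec:large}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Terminology and Existing Results}\label{sec:existing}

As in~\cite{KRW}, we fix integers $d\ge2$ and $m\ge2$ and pairwise coprime \emph{bases} $p_1,\dots,p_m>1$. We put
\[
\Se=\{p_1^{\alpha_1}\cdots p_m^{\alpha_m}:\alpha_i\ge0\},\qquad \Se(X)=\Se\cap[1,X].
\]
A \emph{digit string} is a family $(a_h)_{h\in\Se}$ with $a_h\in\{0,\dots,d-1\}$ and finitely many non-zero entries. The number of these entries is its \emph{weight}, the numbers $a_hh$ are its \emph{terms}, and it \emph{represents} the sum of its terms. We write
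\begin{itemize}
\item $P(n,k)$ for the number of representations of $n$ of weight $k$,
\item $Q(X,k)$ for the number of digit strings of weight $k$ whose terms are all at most $X$.
\end{itemize}
The second quantity is elementary. It equals $\binom{|\Se(X)|}{k}$ if $d=2$; see~\eqref{eq:Q} for general $d$.

There is one congruence obstruction. Let $g=\gcd(p_1-1,\dots,p_m-1)$. All elements of $\Se$ are $\equiv1\pmod g$, so for $d=2$ a representation of weight $k$ requires $n\equiv k\pmod g$. We set
\[
\chi(n,k)=\begin{cases}1&\text{if }d\ge3,\\ g&\text{if $d=2$ and }n\equiv k\pmod g,\\ 0&\text{otherwise.}\end{cases}
\]

Birch~\cite{Birch} proved that every large integer has a representation. The total $\sum_kP(n,k)$ was estimated by Mahler~\cite{Mahler} in a special case and in~\cite{KRW} in general. At the other end of the range, Dimitrov, Jullien and Miller~\cite{DJM} and Krenn, Suppakitpaisarn and Wagner~\cite{KSW} showed that the smallest possible weight has order $\log n/\log\log n$ in the worst case. We know of no earlier asymptotic formula for $P(n,k)$.

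With $e(y)=e^{2\pi iy}$, the relevant exponential sum is
\[
\varphi(y)=\varphi_X(y)=\frac1{|\Se(X)|}\sum_{h\in\Se(X)}e(hy).
\]
Its moments of fixed or slowly growing order can be treated by the theory of $S$-unit equations; see Aistleitner, Berkes and Tichy~\cite{ABT}. We need moments of order $\log X$, up to a bounded factor. The tail estimates in~\cite{KRW} save only a constant multiple of $1/\log X$ over the trivial bound. This suffices for $(\log X)^m$ summands, but not for $\log X$ summands. Large deviations for a single base are studied in~\cite{AGKPR}. For two bases, Usuki~\cite{Usuki} bounds the dimension of sets of points whose orbits are biased.

Several of our tools come from elsewhere. Lemma~\ref{lem:diff}(a) is a weak form of estimates of Korobov~\cite{Korobov} and Vandehey~\cite{Vandehey}. The simplices in Lemma~\ref{lem:structure} are familiar from pictures of $\times2,\times3$ orbits, as in~\cite{DH}. The use of Parseval's identity in Claim~\ref{cl:window} follows Host's proof~\cite{Host} of Rudolph's theorem and its effective version~\cite{BLMV}. Claim~\ref{cl:knothe} uses a discrete form of Knothe's map~\cite{Knothe}.

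\section{Main Results}\label{sec:main}

We first define the singular series. Let $\Z_{p_i}=\varprojlim\Z/p_i^j\Z$, and let $H_i$ be the closed subgroup of its unit group generated by the other bases. For $\theta>0$, consider the random element
\[
\Xi_i=\sum_{\tau\ge0}p_i^\tau\sum_{l=1}^{L_\tau}a_{\tau,l}\,v_{\tau,l}\in\Z_{p_i}.
\]
Here all variables are independent, $L_\tau$ is Poisson with mean $\theta\log p_i$, $a_{\tau,l}$ is uniform on $\{1,\dots,d-1\}$, and $v_{\tau,l}$ is Haar distributed on $H_i$. For $n\ge1$ put
\begin{equation}\label{eq:sing}
\Sing_\theta(n)=\prod_{i=1}^m\ \lim_{j\to\infty}p_i^j\,\Prob(\Xi_i\equiv n\bmod p_i^j).
\end{equation}
The limits exist by Lemma~\ref{lem:sing}. Euler's constant is denoted by $\gamma$.

\begin{thm}\label{thm:all}
Let $1<\theta_0<\theta_1$. As $n\to\infty$, we have
\begin{equation}\label{eq:main}
P(n,k)=\bigl(\chi(n,k)\,\Sing_\theta(n)+o(1)\bigr)\,\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\,\frac{Q(n,k)}{n},
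\end{equation}
uniformly for all $k$ such that $\theta=mk/\log n$ lies in $[\theta_0,\theta_1]$. In this range, $\Sing_\theta(n)$ lies between two positive constants.
\end{thm}

The next theorem describes what happens below the threshold $\theta=1$.

\begin{thm}\label{thm:small}
Fix $\theta>0$.
\begin{enumerate}
\item[(a)] If $X\to\infty$ and $k\sim(\theta/m)\log X$, then \eqref{eq:main} holds for all but $o(X)$ integers $n\le X$.
\item[(b)] If $\theta<1$ and $k=\lfloor(\theta/m)\log n\rfloor$, then
\[
\limsup_{n\to\infty}\frac1{\log n}\log\frac{nP(n,k)}{Q(n,k)}=1-\theta+\theta\log\theta>0.
\]
The upper limit is attained along a sequence on which $\Sing_\theta(n)$ is bounded. In particular, \eqref{eq:main} fails for infinitely many $n$.
\end{enumerate}
\end{thm}

For larger weights the singular series disappears, and the answer has the usual saddle-point form. Let $G(z,u)=\prod_{h\in\Se}(1+uz^h+\dots+uz^{(d-1)h})$.

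\begin{thm}\label{thm:large}
Fix $\eps>0$, and let $n\to\infty$ with $k/\log n\to\infty$ and $k\le(1-\eps)|\Se(n)|$. Then the equations
\[
n=-\frac{\partial}{\partial t}\log G(e^{-t},u),\qquad k=u\frac{\partial}{\partial u}\log G(e^{-t},u)
\]
have a unique positive solution, and
\[
P(n,k)=\bigl(\chi(n,k)+o(1)\bigr)\,\frac{G(e^{-t},u)\,e^{nt}}{2\pi u^k}\,\sqrt{\frac{t}{nk\,(1-k/|\Se(n)|)}}.
\]
\end{thm}

This range contains the whole Gaussian window of~\cite{KRW}. The counting results rest on the following mean value theorem and on the estimates used to prove it.

\begin{thm}\label{thm:mean}
For fixed $\theta>1$ and all real $k\ge(\theta/m)\log X$, we have
\[
\int_0^1|\varphi_X(y)|^k\,dy=\Oh(1/X).
\]
For fixed $0<\theta\le1$ and $k\sim(\theta/m)\log X$, the integral is at most $X^{-\theta+\theta\log\theta+o(1)}$.
\end{thm}

\section{The Generating Function}\label{sec:gf}

From now on $X$ is large, and
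\[
N=\log X,\qquad w_i=\log p_i,\qquad \kappa=\frac1{m!\,w_1\cdots w_m}.
\]
Implied constants may depend on all fixed parameters unless we say otherwise. For a finite set $\A$ of integers, $\widehat\A(y)$ is the mean of $e(hy)$ over $h\in\A$. Counting lattice points gives $|\Se(X)|=\kappa N^m+\Oh(N^{m-1})$. The multiples of $w_2$ are equidistributed modulo $w_1$, so for fixed $0<x<x'$ we also have
\begin{equation}\label{eq:count}
|\Se(x'X)|-|\Se(xX)|\sim\kappa mN^{m-1}\log(x'/x).
\end{equation}

Let $p$ and $p'$ be two different bases. Choose $\nu\ge1$ with $p'^{\nu}\equiv1\pmod{p^2}$, and let $D$ be the largest divisor of $p'^\nu-1$ that divides a power of $p$. By lifting the exponent, every divisor $Z$ of a power of $p$ satisfies
\begin{equation}\label{eq:lte}
Z\mid p'^{\nu j}-1\iff Z\mid Dj.
\end{equation}
Hence $p'$ has order at least $p^W/D$ modulo $p^W$, and the closure of its powers in $\Z_p$ contains $1+D\Z_p$.

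\begin{lem}\label{lem:sing}
There is a constant $j_0$ such that, if $p_i^l\nmid n$, the $i$-th sequence in~\eqref{eq:sing} is constant for $j\ge l+j_0$. Moreover, $\Sing_\theta(n)\gg1$ uniformly for $n\ge1$ and $\theta$ in a compact subset of $(0,\infty)$.
\end{lem}

\begin{proof}
Write $p=p_i$. Haar measure on $H_i$ is invariant under addition of elements of $D\Z_p$. Choose $j_0$ with $p^{j_0}\in aD\Z_p$ for $1\le a<d$, and condition on the first $\tau$ with $L_\tau>0$. Then $\Xi_i$ is divisible by $p^\tau$, so only $\tau<l$ contributes when $j\ge l$. The conditional law is invariant under $p^{\tau+j_0}\Z_p$, and the first statement follows.

Now condition on the summands with $\tau\ge1$. With probability $\gg1$, the variable $L_0$ takes a prescribed value in $\{1,\dots,D\}$, all $a_{0,l}$ equal $1$, and all $v_{0,l}$ lie in $1+D\Z_p$. For the right prescribed value, $\Xi_i$ is then uniform on $n+D\Z_p$.
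\end{proof}

We call a rational number $r$ an \emph{$\Se$-fraction} if $qr\in\Z$ for some $q\in\Se$. The least such $q$ is denoted by $q(r)$, and it divides all the others. Modulo $1$ we can write $r=r_1+\dots+r_m$, where the denominator of $r_i$ divides a power of $p_i$. With $a$ and $v\in H_i$ distributed as in the definition of $\Xi_i$, let
\[
\Lambda(r,\xi)=\int_0^1\frac{1-e(\xi x)}{x}\,dx+\sum_{i=1}^mw_i\sum_{\tau\ge0}\bigl(1-\E\,e(p_i^\tau r_iav)\bigr).
\]
Then
\begin{equation}\label{eq:cf}
e^{-\theta\Lambda(r,\xi)}=\E\,e(\xi\Xi_0)\prod_{i=1}^m\E\,e(r_i\Xi_i),
\end{equation}
where $\Xi_0$ has the generalized Dickman distribution with parameter $\theta$. This distribution has a density, which equals $e^{-\gamma\theta}x^{\theta-1}/\Gamma(\theta)$ for $0<x\le1$; see~\cite[Chapter~4]{ArBaTa}.

Let $f_h(y)$ be the sum of $e(ahy)$ over $1\le a<d$ with $ah\le X$. We put
\[
F(y)=\sum_{h\in\Se(X)}f_h(y),\qquad M=F(0),\qquad A(y)=[u^k]\prod_{h\in\Se(X)}\bigl(1+uf_h(y)\bigr).
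\]
Then $A(0)=Q(X,k)$, and
\begin{equation}\label{eq:integral}
P(n,k)=\int_0^1A(y)e(-ny)\,dy\qquad(n\le X).
\end{equation}

\begin{lem}\label{lem:limit}
For a fixed $\Se$-fraction $r$, and uniformly for bounded $\xi$,
\[
F(r+\xi/X)=M\Bigl(1-\frac mN\bigl(\Lambda(r,\xi)+o(1)\bigr)\Bigr).
\]
\end{lem}

\begin{proof}
We sum $1-e(ahy)$ over the $M\sim(d-1)\kappa N^m$ pairs $(a,h)$. If $q(r)\mid h$, the summand is $1-e(ah\xi/X)=\Oh(h/X)$. By~\eqref{eq:count}, these pairs contribute $(d-1)\kappa mN^{m-1}$ times the integral in $\Lambda$, up to $o(N^{m-1})$.

Every other $h$ has $\alpha_i=\tau$ for one of the finitely many $(i,\tau)$ with $p_i^\tau r_i\notin\Z$. There are $(\kappa mw_i+o(1))N^{m-1}$ elements with $\alpha_i=\tau$. All but $o(N^{m-1})$ of them satisfy $h=o(X)$ and $hr_j\in\Z$ for $j\ne i$, and the quotients $h/p_i^\tau$ equidistribute in $H_i$. This gives the remaining terms of $\Lambda$.
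\end{proof}

\begin{lem}\label{lem:coeff}
Let $\theta=mk/N$ stay in a compact subset of $(0,\infty)$. Then
\begin{equation}\label{eq:Q}
Q(X,k)\sim\frac{M^k}{k!}\exp\Bigl(-\frac{(d-1)k^2}{2M}\Bigr)\asymp\frac{M^k}{k!},
\end{equation}
and for each fixed $\delta>0$ and all $y$,
\begin{equation}\label{eq:Abound}
|A(y)|\ll Q(X,k)\max(|F(y)|/M,\delta)^k.
\end{equation}
For a fixed $\Se$-fraction $r$, bounded $\xi$ and $0\le j<g$,
\begin{equation}\label{eq:Amajor}
\frac{A(j/g+r+\xi/X)}{Q(X,k)}=o(1)+\begin{cases}e(jk/g)\,e^{-\theta\Lambda(r,\xi)}&\text{if $d=2$ or $j=0$},\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Put $F_2=\sum_hf_h^2$. For $u=\Oh(k/M)$ the product defining $A$ equals $\exp(uF-u^2F_2/2+o(1))$, and $u^2F_2=\Oh(N^{2-m})=\Oh(1)$. Let $M'=\max(|F|,\delta M)$. Cauchy's formula on the circle $|u|=k/M'$ gives
\[
|A|\ll(M'/k)^k\int_{-\pi}^\pi e^{k(|F|/M')\cos x}\,dx\le(M'/k)^k\int_{-\pi}^\pi e^{k\cos x}\,dx\ll M'^k/k!.
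\]
If $|F|\sim M$, Laplace's method at $u=k/F$ gives $A\sim(F^k/k!)\exp(-k^2F_2/(2F^2))$. At $y=r+\xi/X$, and in particular at $y=0$, we have $F_2\sim(d-1)M$. Together with Lemma~\ref{lem:limit}, this proves \eqref{eq:Q}, \eqref{eq:Abound} and the case $j=0$ of~\eqref{eq:Amajor}.

If $d=2$, then $A(y+j/g)=e(jk/g)A(y)$. If $d\ge3$ and $j\neq0$, then $F/M$ tends to the mean of $e(aj/g)$ over $1\le a<d$. This mean has modulus less than $1$, so \eqref{eq:Abound} applies.
\end{proof}

\section{Cancellation along Layers}\label{sec:layers}

The aim of this section is to describe the points where $|\varphi|$ is very close to $1$. We need cancellation in two kinds of short sums.

\begin{lem}\label{lem:diff}
Let $p\ne p'$ be bases, let $\omega=\log p'/\log p$, and fix $K>0$. If $Z\to\infty$ and $Z\le B^K$, then the following sums are $o(B)$, uniformly in the other parameters:
\begin{enumerate}
\item[(a)] $\sum_{0\le b<B}e(zp'^b)$, where $z$ has exact denominator $Z$, and $Z$ divides a power of $p$;
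\item[(b)] $\sum_{0\le b<B}e(\xi p^{\{c+b\omega\}})$, where $c$ and $\xi$ are real and $|\xi|=Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove each statement for a small $K$ and then raise $K$ in steps of fixed size. For a sequence $u_b$ of modulus $1$, a shift $H=o(B)$ and fixed $J$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:vdc}
\Bigl|\frac1B\sum_{b<B}u_b\Bigr|^2\le\frac1J+\max_{0\le j'<j<J}\Bigl|\frac1B\sum_{b<B}u_{b+jH}\overline{u_{b+j'H}}\Bigr|+o(1).
\end{equation}

(a) Suppose that $D<Z\le B^{1/2}$. Take a prime $\ell$ dividing $Z/\gcd(Z,D)$, and let $U=Z/(\ell\gcd(Z,D))$. By~\eqref{eq:lte}, $x=p'^{\nu U}-1$ is divisible by $Z/\ell$ and by $\ell$, but not by $Z$. Thus $p'^{\nu Uj}\equiv1+jx\pmod Z$, and $\sum_{j<\ell}e(zp'^{b+\nu Uj})=0$ for every $b$. The sum over a full period therefore vanishes, and our sum is at most $Z=o(B)$ in modulus.

If $Z>B^{1/2}$, choose a divisor $U\asymp B^{1/4}$ of $Z$ and take $H=\nu U$. The sums on the right of~\eqref{eq:vdc} are again of type (a). By~\eqref{eq:lte}, their denominators lie between $Z/(DJU)$ and $Z/U$. This allows us to raise $K$ by $1/5$.

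(b) By Baker's theorem~\cite[Theorem~3.1]{Baker}, there is $\mu\ge1$ with $\|H\omega\|\ge H^{-\mu}$ for all integers $H\ge2$, where $\|\cdot\|$ is the distance to $\Z$. Hence the points $\{c+b\omega\}$ have discrepancy $\Oh(B^{-2\rho})$ for some $0<\rho<1/2$; see~\cite[Chapter~2, Theorem~3.2]{KN}. If $Z\le B^\rho$, Koksma's inequality shows that the mean of our summands is $\int_0^1e(\xi p^x)\,dx+\Oh(ZB^{-2\rho})=o(1)$.

If $Z>B^\rho$, put $U=B^{\rho/(2\mu)}$. Dirichlet's theorem gives $H\le U$ and $\eta\equiv H\omega\pmod1$ with $B^{-\rho/2}\le|\eta|\le1/U$. For all but $o(B)$ values of $b$ we have $\{c+(b+jH)\omega\}=\{c+b\omega\}+j\eta$ for all $j<J$. Up to $o(B)$, the sums on the right of~\eqref{eq:vdc} are therefore of type (b), with $\xi(p^{j\eta}-p^{j'\eta})$ in place of $\xi$. This number has modulus $\gg B^{\rho/2}$ and $\ll Z/U$, so we can raise $K$ by $\rho/(3\mu)$.
\end{proof}

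We view $\Se(X)$ as a simplex with the $m+1$ coordinates
\[
x_0(h)=\log(X/h),\qquad x_i(h)=\alpha_iw_i\quad(1\le i\le m),
\]
whose sum is $N$. Put $p_0=p_1$ and $w_0=w_1$. For $0\le i\le m$, an \emph{$i$-layer} consists of the $h\in\Se(X)$ with a given value of $\lfloor x_i/w_i\rfloor$. A vector of \emph{offsets} $o_0,\dots,o_m\ge0$, with $o_i\in w_i\Z$ for $i\ge1$, defines the subsimplex
\[
T(o)=\{h\in\Se:x_j(h)\ge o_j\text{ for all }j\}=q\,\Se(e^s).
\]
Here $q=\exp(o_1+\dots+o_m)$, and $s=N-\sum_{j=0}^mo_j$ is called the \emph{size}. To an $\Se$-fraction $r$ and a real number $\beta$ we attach the offsets
\[
o_0(r,\beta)=\log\max(1,X|\beta|),\qquad o_i(r,\beta)=x_i(q(r))\quad(1\le i\le m).
\]
Well inside the corresponding simplex, $e(h(r+\beta))$ is close to $1$. The next lemma shows that it oscillates just outside each face.

\begin{lem}\label{lem:layer}
For all $K,\delta>0$ there is $C$ such that the following holds for large $N$. Let $o\ge o(r,\beta)$ componentwise, with equality in the $i$-th component, and suppose that $T(o)$ has size $s\ge\sqrt N$. Consider an $i$-layer in the strip $o_i-K\log N\le x_i\le o_i-C$. Let $\A$ be its \emph{core}, the set of its elements with $x_j\ge o_j+N^{1/4}$ for all $j\ne i$. Then
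\[
|\A|\sim\kappa mw_is^{m-1}\qquad\text{and}\qquad|\widehat\A(r+\beta)|\le\delta.
\]
\end{lem}

\begin{proof}
Let $i\ge1$. The exponents $\alpha_j$ with $j\ne i$ range over an $(m-1)$-dimensional simplex of size $s+\Oh(N^{1/4})$, which gives $|\A|$. On the core, $h(r+\beta)\equiv hr_i+o(1)\pmod1$, and the denominator of $hr_i$ lies between $2^{C/w_i}$ and $N^K$. Split $\A$ into maximal geometric progressions whose ratio is one fixed base other than $p_i$. All but $o(|\A|)$ elements lie in progressions of length at least $N^{1/4}$, and Lemma~\ref{lem:diff}(a) applies to these.

A $0$-layer has the form $\Se\cap(Y,p_1Y]$, so $\alpha_1$ is determined by $\alpha_2,\dots,\alpha_m$, and $|\A|$ is found in the same way. On the core we have $hr\in\Z$. If $\alpha_3,\dots,\alpha_m$ are fixed, then $\alpha_2$ runs through an interval and $h\beta=Y\beta\,p_1^{\{c+\alpha_2w_2/w_1\}}$, in both cases up to $\Oh(1)$ exceptions. Since $e^C\ll Y|\beta|\ll N^K$, Lemma~\ref{lem:diff}(b) applies.
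\end{proof}

For given $y$, write $\varphi(y)=|\varphi(y)|e(\psi)$ and $\Delta(h)=1-\cos2\pi(hy-\psi)\ge0$. We will repeatedly use that
\begin{equation}\label{eq:defect}
\sum_{h\in\Se(X)}\Delta(h)=(1-|\varphi(y)|)\,|\Se(X)|,\qquad \sum_{h\in\A}\Delta(h)\ge(1-|\widehat\A(y)|)\,|\A|.
\end{equation}

\begin{lem}\label{lem:structure}
For every $K_1\ge1$ there is $K$ such that, for large $N$, each $y$ with $1-|\varphi(y)|\le K_1(\log N)/N$ has the form $j/g+r+\beta$, where $j\in\Z$ and all offsets $o_i=o_i(r,\beta)$ are at most $K\log N$. For such $y$ and any fixed $\delta>0$,
\begin{equation}\label{eq:energy}
\frac Nm\bigl(1-|\varphi(y)|\bigr)\ge(1-\delta)\sum_{i=0}^mo_i-\Oh(1).
\end{equation}
\end{lem}

\begin{proof}
Put $z=gy$ and $c_0=1/(6\max p_i)$. Call $h\in\Se(X)$ \emph{bad} if $\|hz\|>c_0$. Since $g$ is an integer combination of the $p_i-1$, a bad $h$ satisfies $\Delta(h)+\sum_i\Delta(p_ih)\gg1$. By~\eqref{eq:defect}, there are $\Oh(K_1N^{m-1}\log N)$ bad elements.

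Every other $h$ satisfies $h|z-r|\le c_0$ for a unique $r\in\frac1h\Z$. Group these elements into classes according to $r$. The class of $r$ is $T(o)$ with $o=o(r,z-r)$, except that some elements with $x_0<o_0+\log(1/c_0)$ are missing. By its size we mean the size $s$ of $T(o)$.

Starting in a class of size less than $\sqrt N$ and multiplying by $p_1$ at most $\Oh(\sqrt N)$ times, we reach a bad element or an element of $(X,p_1X]$. These classes therefore contain $o(N^m)$ elements in total.

Next consider a class with $s\ge\sqrt N$ and $o_i>K\log N$ for some $i$. Fix such an $i$. Let the \emph{shell} of the class be the union of the cores in Lemma~\ref{lem:layer}, taken with $\delta=1/4$. Elements that are not bad have $\Re e(hz)\ge1/2$, so at least a sixth of the shell is bad. This gives $\gg Ks^{m-1}\log N$ bad elements, with an implied constant independent of $K$.

Different classes have disjoint shells. Indeed, suppose that $h$ lies in two shells, with indices $i$ and $i'$. As $m\ge2$, there is an index $l\notin\{i,i'\}$. We can increase every coordinate of $h$ other than $x_l$ by at least $(K+1)\log N$, while decreasing $x_l$ by $\Oh(\log N)$. The resulting element of $\Se$ lies in both classes, so they coincide.

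Hence $\sum s^{m-1}\ll(K_1/K)N^{m-1}$ over these classes, and they contain $\Oh((K_1/K)N^m)$ elements. If $K$ is large, some class must have all its offsets at most $K\log N$. Since $g$ is coprime to the bases, dividing $z=r+(z-r)$ by $g$ gives the first statement.

For the second, note that $|\varphi(y)|=|\varphi(r+\beta)|$. Apply Lemma~\ref{lem:layer}, with $\delta/2$, to all $i$-layers in $x_i\le o_i-C$, for all $i$. Their cores are disjoint and contain at least $(\kappa m-o(1))N^{m-1}(\sum_io_i-\Oh(1))$ elements. Now use~\eqref{eq:defect}.
\end{proof}

We define the \emph{major arcs} by
\[
\Maj(R)=\{j/g+r+\xi/X \bmod 1:0\le j<g,\ q(r)\le R,\ |\xi|\le R\}.
\]
By Lemma~\ref{lem:structure}, for each fixed $R$ and large $X$ we have
\begin{equation}\label{eq:minor}
N(1-|\varphi(y)|)\ge\log R-\Oh(1)\qquad(y\notin\Maj(R)),
\end{equation}
with an implied constant independent of $R$.

\section{Estimating the Tails}\label{sec:tails}

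We cannot describe the points where $|\varphi|$ is only moderately large, but we can bound their Lebesgue measure $\lambda$. It is essential that the loss in the exponent is proportional to $1-v^{1/m}$.

\begin{prop}\label{prop:measure}
For every $\eps>0$ there is $C$ such that, for large $X$ and $0\le v\le1$,
\[
\lambda\{y\in[0,1]:|\varphi_X(y)|\ge v\}\le N^C\,X^{-1+(1+\eps)(1-v^{1/m})}.
\]
\end{prop}

The idea is to pass from $1$ to an element of $\Se(X)$ by multiplying first by $p_m$, then by $p_{m-1}$, and so on. A step from $q$ to $p_iq$ discards one digit of $qy\bmod1$. If a certain exponential sum attached to $q$ is large, that digit is essentially determined by the remaining ones. When $|\varphi(y)|\ge v$, a volume argument yields a path on which such steps have total length about $v^{1/m}N$. To keep the errors small for $v$ near $1$, we show in addition that on most stretches of the path the digits are determined exactly.

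\begin{proof}
Fix a small $\delta>0$ and put $K=6/\delta$. Two large constants, first $R$ and then $t_*$, are chosen in Claim~\ref{cl:window}.

For $h\in\Se(X)$ let $q_i(h)=\prod_{j\ge i}p_j^{\alpha_j}$, so that $q_{m+1}(h)=1$. The \emph{$i$-fibre} over $q$ is the set of $h\in\Se(X)$ with $q_i(h)=q$. Let $E(y)=R^{-1}\sum_{0\le b<R}e(p_2^by)$. Put $a_i(q)=1$ if the mean of $E(hy)$ over this fibre has modulus greater than $\delta$, and $a_i(q)=0$ otherwise. This depends on $y$ only through $qy\bmod1$.

An \emph{$i$-line} is a sequence $q_0,p_iq_0,p_i^2q_0,\dots$, continued up to $X$, where $q_0$ is a product of powers of $p_{i+1},\dots,p_m$. We cut every $i$-line into consecutive \emph{windows}. The window starting at $q$ has $V=\lceil K\log t\rceil$ elements, where $t=x_0(q)$. We stop as soon as $t<t_*$, which leaves $\Oh(1)$ elements over. As $t_*$ is large, $Vw_i\le t/4$. To this window we attach the sets
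\[
\Pi=\{p_i^ah':0\le a<V,\ h'\le e^{t/2}\},\qquad \mathcal G=\{p_i^Vx\bmod1:|\widehat\Pi(x)|\ge9/10\}.
\]
Here $h'$ runs over the products of powers of $p_1,\dots,p_{i-1}$ if $i\ge2$, and over the powers of $p_2$ if $i=1$. The \emph{next} window, which starts at $q'=p_i^Vq$, is called \emph{noisy} if $q'y\bmod 1\notin\mathcal G$. Finally, put $b_i=(1-\delta)a_i$ on noisy windows and $b_i=a_i$ elsewhere.

\begin{claim}\label{cl:volume}
Let $\eta=1-|\varphi(y)|$. With a constant $C_1$ depending only on the bases,
\[
\sum_{h\in\Se(X)}\prod_{i=1}^mb_i(q_i(h))\ge\kappa N^m\bigl(1-(1+C_1\delta)\eta-\Oh(1/N)\bigr).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:volume}]
Let $\mathcal N$ be the set of $h$ for which some $a_i(q_i(h))$ vanishes. Taking the largest such $i$ shows that $\mathcal N$ is a disjoint union of fibres on which the mean of $E(hy)$ has modulus at most $\delta$. The mean of $E(hy)$ over $\Se(X)$ is $\varphi(y)+\Oh(1/N)$. Therefore
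\[
(1-\delta)|\mathcal N|\le(\eta+\Oh(1/N))\,|\Se(X)|.
\]
It remains to show that $q_i(h)$ lies in a noisy window for only $\Oh(\eta|\Se(X)|)$ elements $h$, with a constant depending only on the bases.

Suppose that the window with data $q,t,V,\Pi$ is followed by a noisy one. The latter accounts for $\Oh(Vt^{i-1})$ elements $h$. We have $q\Pi\subseteq\Se(X)$ and $|\widehat\Pi(qy)|<9/10$, so $\sum_{h\in q\Pi}\Delta(h)\ge|\Pi|/10$.

If $i\ge2$, then $|\Pi|\gg Vt^{i-1}$, and the sets $q\Pi$ of different windows are disjoint. If $i=1$, then $|\Pi|\gg Vt$, every $h\in q\Pi$ has $t/4\le x_0(h)\le t$, and a given $h$ lies in $\Oh(x_0(h))$ of the sets $q\Pi$, namely in at most one for each value of $h'$. In both cases the total is $\ll\sum_h\Delta(h)=\eta|\Se(X)|$.
\end{proof}

For $h\in\Se(X)$ define
\[
B_i(h)=w_i\sum_{\tau=0}^{\alpha_i}b_i\bigl(p_i^\tau q_{i+1}(h)\bigr),\qquad B(h)=\sum_{i=1}^mB_i(h),\qquad B^*=\max_hB(h).
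\]

\begin{claim}\label{cl:knothe}
The sum in Claim~\ref{cl:volume} is at most $\kappa(B^*)^m$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:knothe}]
Attach to $h$ the box $\prod_i[B_i(h)-w_ib_i(q_i(h)),B_i(h))$. If $i$ is the largest index in which the exponents of two elements differ, then the $i$-th sides of their boxes are disjoint. All boxes lie in the simplex $\{x\in\R_{\ge0}^m:\sum x_i\le B^*\}$. Compare volumes.
\end{proof}

\begin{claim}\label{cl:window}
Consider a window with data $q,t,V$ that is not the first on its $i$-line, and write $p=p_i$. The product of $p^{(1+\delta)b_i-\delta}$ over the window is a function $\Omega$ of $qy\bmod1$. For every $x$,
\[
p^{-V}\sum_{0\le j<p^V}\Omega(x+jp^{-V})\le1+t^{-2}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:window}]
We first show that the window is noisy for all but at most one $j$. Let $t',V',\Pi$ belong to the preceding window, so that $V'\ge V$. Two exceptional values of $j$ would give points $x'$ and $x''$ at which $|\widehat\Pi|\ge9/10$, and whose difference $z$ satisfies $p^{V'}z\notin\Z$ and $p^{V'+V}z\in\Z$. In the normalized $\ell^2$-norm on $\Pi$, both $e(hx')$ and $e(hx'')$ are within $1/\sqrt5$ of constants of modulus $1$. So $e(hz)$ is within $2/\sqrt5$ of such a constant, and $|\widehat\Pi(z)|\ge3/5$.

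On the other hand, for $a<V'$ the denominator of $p^az$ lies between $2^{V'-a}$ and $p^{2V'}=t'^{\Oh(1)}$. The values of $h'$ split into geometric progressions with ratio $p_1$ (or $p_2$, if $i=1$), and almost all of them lie in progressions of length at least $\sqrt{t'}$. By Lemma~\ref{lem:diff}(a), $\widehat\Pi(z)\to0$ as $t'\to\infty$. For large $t_*$ this is a contradiction. Since $\Omega\le p^V$, the exceptional $j$ contributes at most $1$.

For the other $j$ we have $\Omega\le p^{\sigma-\delta V}$, where $\sigma$ is the sum of $a_i$ over the window. It is enough to show that the mean of $p^\sigma$ over all $j$ is at most $p^{\delta V/2}$, because $p^{-\delta V/2}\le t^{-2}$.

Let $\tilde q$ belong to the window. The mean that defines $a_i(\tilde q)$ is $\E\,e(p_2^bh''\tilde qy)$, where $b<R$ is uniform and $h''\tilde q$ is independently uniform on the fibre. Let $\tilde qy$ run through a coset of $p^{-W}\Z/\Z$. By Parseval's identity, the mean square of this expression is at most the largest probability that $p_2^bh''$ lies in one residue class modulo $p^W$. We bound that probability by~\eqref{eq:lte}.
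\begin{itemize}
\item If $i\ne2$ and $R\ge p^W$, varying $b$ gives the bound $2Dp^{-W}$.
\item If $i=2$, $W>R$, and $t_*$ is large in terms of $W$, varying the power $h''$ of $p_1$ gives $2Dp^{R-W}$.
\end{itemize}
Thus $a_i(\tilde q)=1$ on a proportion at most $Jp^{-W}$ of each coset, where $J=2D\delta^{-2}$ for $i\ne2$ and $J=2D\delta^{-2}p^R$ for $i=2$. We choose $W=W_i$ so large that $(eWJ)^{1/W}\le p^{\delta/4}$. This is done first for all $i\ne2$; then we choose $R$, then $W_2$, and finally $t_*$.

Number the elements of the window from $0$ to $V-1$. Greedily select positions $\tau_1<\dots<\tau_l\le V-W$ with $a_i=1$ and with gaps at least $W$. Then $l\le V/W$ and $\sigma\le(l+1)W$. Given positions of this kind all have $a_i=1$ for a proportion at most $(Jp^{-W})^l$ of the $j$. To see this, average over translations by multiples of $p^{-\tau_1-W}$, which do not affect the later positions, and repeat. The mean of $p^\sigma$ is therefore at most
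\[
p^W\sum_{l\le V/W}\binom VlJ^l\le p^W(eWJ)^{V/W}\le p^{\delta V/2}.\qedhere
\]
\end{proof}

We can now finish the proof of the proposition. Fix $h\in\Se(X)$. On each $i$-line starting at $q_{i+1}(h)$, take the windows other than the first that satisfy $p_i^Vq\mid q_i(h)$. They cover all but $\Oh(\log N)$ of the summands of $B(h)$, so
\[
\exp\bigl((1+\delta)B(h)-\delta N\bigr)\le N^{\Oh(1)}\prod\Omega(qy),
\]
where the product is over these windows. Order them by increasing $q$. For each of them, $p_i^Vq$ divides the starting points of all later ones. Translating $y$ by multiples of $1/(p_i^Vq)$ thus leaves the later factors unchanged. Repeated use of Claim~\ref{cl:window} shows that the integral of the product over $[0,1]$ is at most $\prod(1+t^{-2})=\Oh(1)$. Summing over $h$ and using Markov's inequality, we obtain for every $B_0$
\[
\lambda\{y:B^*\ge B_0\}\le N^{\Oh(1)}X^{-1}e^{(1+\delta)(N-B_0)}.
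\]

By Claims~\ref{cl:volume} and~\ref{cl:knothe}, $|\varphi(y)|\ge v$ implies $B^*\ge B_0$ with
\[
B_0=N\max\bigl(0,\,v-C_1\delta(1-v)-\Oh(1/N)\bigr)^{1/m}.
\]
If $\delta$ is small in terms of $\eps$, then $(1+\delta)(N-B_0)\le(1+\eps)N(1-v^{1/m})+\Oh(1)$. For $v\ge1/2$ this follows from the mean value theorem and $1-v\le m(1-v^{1/m})$. For $v<1/2$ it follows from the uniform continuity of the $m$-th root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $\theta>1$; we may assume that $k=\theta N/m$. Put $L(y)=N(1-|\varphi(y)|^{1/m})$, so that $|\varphi|^k\le e^{-\theta L}$. Choose $\eps$ with $1+\eps<\theta$. By Proposition~\ref{prop:measure}, the set where $L\le\ell$ has measure at most $N^Ce^{(1+\eps)\ell}/X$. If $K_1$ is large, the points with $L\ge(K_1/m)\log N$ therefore contribute $o(1/X)$.

Lemma~\ref{lem:structure} applies to all other points. For small $\delta$ it gives
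\[
|\varphi(j/g+r+\beta)|^k\ll\bigl(q(r)\max(1,X|\beta|)\bigr)^{-1-\eps}.
\]
There are at most $q$ fractions $r$ modulo $1$ with $q(r)=q$. Hence these points contribute $\ll X^{-1}\sum_{q\in\Se}q^{-\eps}\ll1/X$.

For $\theta\le1$, split the range of $x=|\varphi|^{1/m}$ into short intervals. Proposition~\ref{prop:measure} bounds the integral by $X^{\max_x(\theta\log x-x)+o(1)}$, and the maximum is at $x=\theta$.
\end{proof}

\section{Application of the Circle Method}\label{sec:circle}

Since $|F(y)|/M\le\max_{1\le a<d}|\varphi(ay)|+\Oh(1/N)$, we have for $k=\Oh(N)$ and fixed $\delta>0$
\begin{equation}\label{eq:Fmean}
\int_0^1\max(|F(y)|/M,\delta)^k\,dy\ll\delta^k+\int_0^1|\varphi(y)|^k\,dy.
\end{equation}
In this section $k\asymp N$, and we take $\delta$ so small that $\delta^k\le X^{-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use~\eqref{eq:integral} with $X=n$. Fix $1<\theta'<\theta_0$ and put $k'=\theta'N/m$. By Theorem~\ref{thm:mean} and~\eqref{eq:Fmean},
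\begin{equation}\label{eq:kprime}
\int_0^1(|F(y)|/M)^{k'}dy\ll1/X.
\end{equation}
The summands of $F$ with $a=1$ show that $|F|/M\le1-(1-|\varphi|)/(d-1)$. By~\eqref{eq:minor}, we get $(|F|/M)^{k-k'}\ll R^{-c}$ outside $\Maj(R)$, for some $c>0$. Together with \eqref{eq:Abound} and~\eqref{eq:kprime}, this shows that the complement of $\Maj(R)$ contributes $\Oh(R^{-c}Q(n,k)/n)$ for large $n$.

The major arcs are disjoint for large $n$. By~\eqref{eq:Amajor}, after summing over $j$, they contribute
\[
\frac{Q(n,k)}n\Bigl(\chi(n,k)\sum_{\substack{r\bmod1\\q(r)\le R}}e(-rn)\int_{-R}^Re^{-\theta\Lambda(r,\xi)}e(-\xi)\,d\xi+o(1)\Bigr).
\]
Lemma~\ref{lem:limit} and~\eqref{eq:kprime} imply that $\sum_r\int_\R|e^{-\theta'\Lambda(r,\xi)}|\,d\xi<\infty$. As $\Re\Lambda\ge0$, we may let $R\to\infty$, uniformly in $n$ and $\theta$.

By~\eqref{eq:cf}, the sum and the integral separate. Fourier inversion identifies the sum with $\Sing_\theta(n)$, which is therefore bounded above. It identifies the integral with the continuous density of $\Xi_0$ at the point $1$, which is $e^{-\gamma\theta}/\Gamma(\theta)$. The lower bound for $\Sing_\theta(n)$ is in Lemma~\ref{lem:sing}.
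\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
The upper bound follows from \eqref{eq:integral}, \eqref{eq:Abound}, \eqref{eq:Fmean} and Theorem~\ref{thm:mean}.

For the lower bound, let $k$ be large and $q=p_1\cdots p_m$. By~\eqref{eq:count}, there is $h_0\in q\Se$ with $k+\frac14\le(\theta/m)\log h_0\le k+\frac12$. By~\eqref{eq:Q},
\[
Q(h_0^\theta,k-2)=\theta^{mk}e^{o(k)}Q(h_0,k)=h_0^{\theta\log\theta+o(1)}Q(h_0,k).
\]
The strings counted on the left represent integers up to $kh_0^\theta$. So one such integer $n'$ is represented by at least $h_0^{\theta\log\theta-\theta+o(1)}Q(h_0,k)$ of them. Multiply these representations by $q$ and add the two new terms $1$ and $h_0$. We obtain as many representations of $n=1+qn'+h_0$ of weight $k$.

Here $n\sim h_0$, so $k=\lfloor(\theta/m)\log n\rfloor$ and $Q(n,k)\asymp Q(h_0,k)$. Finally, $n\equiv1\pmod q$, and $\Sing_\theta(n)$ is bounded by Lemma~\ref{lem:sing}.
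\end{proof}

\section{Small Weights}\label{sec:small}

The exceptional integers just constructed come from digit strings whose terms crowd into a subsimplex. To prove Theorem~\ref{thm:small}(a), we remove such strings by conditioning on the rough positions of some of the terms.

\begin{lem}\label{lem:smooth}
Let $Y$ be the sum of $k\asymp N$ independent uniform elements of $\Se(X)$. For every $\eps>0$ there are $q\in\Se$ and $\rho>0$ such that, for large $X$, the total variation distance between $Y$ and $Y+j$ is at most $\eps$ whenever $gq\mid j$ and $0\le j\le\rho X$.
\end{lem}

\begin{proof}
Fix a small $\zeta>0$. By placing corners on a grid, we find a bounded number of disjoint \emph{starting simplices} $T(o)$, with $o_i\in w_i\Z$ for all $i\ge0$ and sizes in $[\zeta N/2,\zeta N]$, that cover a proportion at least $c_1$ of $\Se(X)$. Here $c_1>0$ depends only on the bases, so we may assume that $\zeta\le c_1k/(8N)$.

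Enlarge a starting simplex to $\Se(X)$ by lowering $o_0$ to zero in steps of $w_0$, then $o_1$ in steps of $w_1$, and so on. Each step adds a \emph{plate} of $\gg N^{m-1}$ elements. The starting simplex and its plates form a partition of $\Se(X)$. We also use the $m+1$ partitions into $i$-layers.

Divide half of the summands of $Y$ into batches of nearly equal size, one for each of these partitions. For every summand in a batch, reveal the part $\A$ of the partition that contains it. The summands remain independent, and the conditional characteristic function $\Psi$ of $Y$ satisfies
\[
|\Psi(y)|\le|\varphi(y)|^{k/2}\prod|\widehat\A(y)|,
\]
with one factor for each revealed part. Our goal is to find $R$ such that, with probability at least $1-\eps$,
\begin{equation}\label{eq:goal}
\int_{[0,1]\setminus\Maj(R)}|\Psi(y)|\,dy\le\eps/X.
\end{equation}

For a simplex $T=q\Se(e^s)$, a \emph{$T$-cell} is the set of $y\in\R/\Z$ for which $qy$ lies in a given closed arc of length $e^{-s}$.

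\begin{claim}\label{cl:cell}
With probability $1-o(1)$, the integral of $\prod|\widehat\A(y)|$ over every cell of every starting simplex is at most $N^{\Oh(1)}/X$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cell}]
We use only the batch of the starting simplex in question. Group its consecutive plates of the same direction $i$ into blocks of $V=2\lceil K\log N\rceil$ plates. By Chernoff's inequality, there is $c>0$ such that for every large $K$, with probability $1-o(1)$, the second half of each block receives at least $cV$ summands. Assume this, and fix $\delta>0$ with $\delta^c\le(\max p_i)^{-2}$.

Suppose that two consecutive blocks of direction $i$ lead from $T=q\Se(e^s)$ to $T'$ and from $T'$ to $T''$. Fix a $T$-cell. It is a union of $p_i^V$ cells of $T'$. For $i\ge1$, call two of its points \emph{close} if they lie in the same one of these cells. For $i=0$, call $y$ and $y'$ close if $\|q(y-y')\|\le e^{-s}p_0^{-V}/2$. In both cases, the points close to a given one lie in a single $T'$-cell.

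Any two points of the $T$-cell have a difference $r+\beta$ whose offsets are at most those of $T$. If they are not close, then $o_i(r,\beta)$ is at least the $i$-th offset of $T'$ minus $\log2$. Let $\A$ be a plate in the second half of the second block. Apply Lemma~\ref{lem:layer} with the offsets of $T$, the $i$-th being replaced by $o_i(r,\beta)$. The core makes up all but a proportion $o(1)$ of $\A$. Hence $|\widehat\A(y-y')|\le\delta^2/2$ whenever $y$ and $y'$ are not close.

If $|\widehat\A|\ge b$ at $l$ points, no two of which are close, the Cauchy--Schwarz inequality now gives $(lb)^2\le l+l^2\delta^2/2$. Thus $l\le2\delta^{-2}$ for $b=\delta$, and $l\le1$ for $b=9/10$.

Let $\Omega(y)$ be the product of $|\widehat\A(y)|$ over the summands in the second half of the second block. We split the $T$-cell into three sets.
\begin{itemize}
\item The points where more than half of the factors are at least $9/10$. These are pairwise close, so they lie in one $T'$-cell.
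\item The other points where some factor is at least $\delta$. They lie in at most $2V\delta^{-2}$ cells of $T'$, and they satisfy $\Omega\le(9/10)^{cV/2}$.
\item The remaining points. They lie in $p_i^V$ cells of $T'$, and they satisfy $\Omega\le\delta^{cV}\le p_i^{-2V}$.
\end{itemize}
For large $K$, the restriction of $\Omega$ to the $T$-cell is therefore bounded by a non-negative combination of indicator functions of $T'$-cells, with coefficients of sum at most $1+1/N$.

Iterate this over the $\Oh(N)$ blocks. At the end of each direction, $\Oh(\log N)$ plates are left, and there we simply cover each cell by $N^{\Oh(1)}$ cells of the larger simplex. The cells of the final simplex $\Se(X)$ have measure $1/X$.
\end{proof}

Now consider the $y$ with $\ell\le N(1-|\varphi(y)|)<\ell+1$. By~\eqref{eq:defect}, for each of them some starting simplex $q\Se(e^s)$ satisfies $|\varphi_{e^s}(qy)|\ge1-(\ell+1)/(c_1N)$. Moving the argument of $\varphi_{e^s}$ by at most $e^{-s}/N$ changes its value by $\Oh(1/N)$. Proposition~\ref{prop:measure}, with $\eps=1$, thus shows that these $y$ are covered by $N^{\Oh(1)}e^{2\zeta\ell/c_1}$ cells of starting simplices. By Claim~\ref{cl:cell}, the integral of $|\Psi|$ over them is at most
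\[
N^{\Oh(1)}X^{-1}\exp\Bigl(\frac{2\zeta\ell}{c_1}-\frac{k\ell}{2N}\Bigr)\le N^{\Oh(1)}X^{-1}\exp\Bigl(-\frac{k\ell}{4N}\Bigr).
\]
For large $K_1$, the sum over $\ell\ge K_1\log N-1$ is $o(1/X)$.

By Lemma~\ref{lem:structure}, all other $y$ have the form $j/g+r+\beta$ with offsets $o_i=\Oh(\log N)$. Here we use the batches of the layer partitions. By Chernoff's inequality, there are constants $c'>0$ and $l_0$ such that the following holds with probability at least $1-\eps/2$: for all $i$ and all integers $l\in[l_0,\sqrt N]$, at least $c'l$ summands of the $i$-th batch have $x_i<l$. By Lemma~\ref{lem:layer}, there is $C$ such that every $i$-layer $\A$ in $x_i\le o_i-C$ has $|\widehat\A(y)|\le e^{-2/c'}$. Hence
\[
|\Psi(y)|\ll\exp\Bigl(-2\sum_io_i\Bigr)=\bigl(q(r)\max(1,X|\beta|)\bigr)^{-2}.
\]
Since $\sum_{q\in\Se}1/q$ converges, \eqref{eq:goal} follows for large $R$.

Let $q\in\Se$ be a common multiple of the elements of $\Se(R)$. If $gq\mid j$ and $0\le j\le\rho X$, then $|e(jy)-1|\le2\pi\rho R$ on $\Maj(R)$, a set of measure $\Oh_R(1/X)$. For small $\rho$, \eqref{eq:goal} implies that the conditional probabilities of $Y=n$ and of $Y+j=n$ differ by at most $3\eps/X$ for every $n$. Moreover $\E Y=\Oh(X)$, so $\Prob(Y>X/\sqrt\eps)=\Oh(\sqrt\eps)$. The total variation distance is therefore $\Oh(\sqrt\eps)$, which suffices.
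\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Let $Y$ be the integer represented by a uniformly random string among those counted by $Q(X,k)$. Thus $\Prob(Y=n)=P(n,k)/Q(X,k)$ for $n\le X$.

Such a string consists of $k$ independent uniform pairs $(a,h)$ with $1\le a<d$ and $ah\le X$, conditioned to have distinct $h$. Given all but the last $\lfloor\eps k\rfloor$ pairs, the conditioning changes the law of the last ones by $\Oh(\eps k^2/N^m)=\Oh(\eps)$ in total variation. Among $\lfloor\eps k\rfloor$ independent pairs, with probability $1-o(1)$ at least $\eps k/d$ have $a=1$, and their $h$ are independent and uniform on $\Se(X)$. So the conclusion of Lemma~\ref{lem:smooth} holds for our $Y$ too. It persists if $\rho$ is decreased and $q$ is replaced by a multiple $(p_1\cdots p_m)^l$.

Averaging over the admissible shifts $j$, we see that the function $n\mapsto\Prob(Y=n)$ is within $\Oh(\eps)$, in the $\ell^1$-norm, of
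\[
\frac{gq}{\rho X}\,\Prob\bigl(n-\rho X\le Y\le n,\ Y\equiv n\bmod gq\bigr).
\]
By \eqref{eq:Amajor}, \eqref{eq:cf} and L\'evy's continuity theorem, this equals
\[
\frac1X\Bigl(\chi(n,k)\,\frac{\Prob(n/X-\rho\le\Xi_0\le n/X)}\rho\prod_{i=1}^mp_i^l\,\Prob(\Xi_i\equiv n\bmod p_i^l)+o(1)\Bigr),
\]
uniformly in $n$. By Lemma~\ref{lem:sing}, the product is $\Sing_\theta(n)$ outside a periodic set whose density tends to $0$ as $l\to\infty$. Let $\eps\to0$, $\rho\to0$ and $l\to\infty$ slowly. We find that
\[
\frac{P(n,k)}{Q(X,k)}=\bigl(\chi(n,k)\Sing_\theta(n)+o(1)\bigr)\frac{e^{-\gamma\theta}}{\Gamma(\theta)}\,\frac{(n/X)^{\theta}}n
\]
for all but $o(X)$ integers $n\le X$. Finally, \eqref{eq:count} and~\eqref{eq:Q} give $Q(n,k)\sim(n/X)^\theta Q(X,k)$ for $n\asymp X$.
\end{proof}

\section{Large Weights}\label{sec:large}

With Theorem~\ref{thm:mean} available, the remaining range is a saddle-point computation. We phrase it probabilistically.

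\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose independent digits $a_h$, where $\Prob(a_h=a)$ is proportional to $1$ for $a=0$ and to $ue^{-aht}$ for $1\le a<d$. Let $Y=\sum a_hh$, and let $W$ be the weight. The two equations say that $\E Y=n$ and $\E W=k$, and
\[
P(n,k)=G(e^{-t},u)\,e^{nt}u^{-k}\,\Prob(Y=n,W=k).
\]

Put $X=1/t$ and $\theta=mk/\log n$. Suppose that $1\le nt\le(\log n)^m$ and $u=\Oh(1)$. Let $\rho=(d-1)u/(1+(d-1)u)$ and $L(x)=\log(1+u\sum_{a=1}^{d-1}e^{-ax})$. By~\eqref{eq:count}, and since $-\int_0^\infty L'(x)\,dx=\int_0^\infty xL''(x)\,dx=L(0)$, we have
\[
\E W\sim\rho|\Se(n)|,\qquad\Var W\sim\rho(1-\rho)|\Se(n)|,\qquad t\,\E Y\sim t^2\Var Y\sim\kappa mN^{m-1}L(0).
\]
For each such $t$, the equation $\E W=k$ therefore has a solution $u\asymp k/|\Se(n)|$, which is continuous in $t$, and then $t\,\E Y\asymp\theta$. As $\theta\to\infty$ and $\theta=\Oh((\log n)^{m-1})$, the intermediate value theorem gives a $t$ with $\E Y=n$. The solution is unique because $\log G(e^{-t},u)$ is strictly convex in $(t,\log u)$. Now
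\begin{equation}\label{eq:var}
\Var Y\sim n/t\asymp\theta X^2,\qquad\Var W\sim k(1-k/|\Se(n)|)\asymp k.
\end{equation}
The covariance is $\Oh(\theta X)=o(X\sqrt{\theta k})$. The third absolute moments of the summands of $Y$ and $W$ add up to $\Oh(\theta X^3)$ and $\Oh(k)$. By Lyapunov's theorem, the standardized pair $(Y,W)$ converges to a standard Gaussian vector.

To pass to point probabilities, let $\Phi(y,\psi)=\E\,e(yY+\psi W)$. Below, $c$ denotes various positive constants. For $h\le X$, the digit $0$ has probability $\gg1$ and every other digit has probability $\gg u$. Hence
\begin{equation}\label{eq:Phi}
|\Phi(y,\psi)|\le\exp\bigl(-ck\,(1-\Re(e(\psi)\varphi(ay)))\bigr)\qquad(1\le a<d).
\end{equation}
Put $\ell(y)=N(1-|\varphi(y)|)$. Taking $a=1$, we get $\int_0^1|\Phi|\,d\psi\ll k^{-1/2}e^{-c\theta\ell(y)}$. Also $e^{-2\ell}\le|\varphi|^N+1/X$, so $\int_0^1e^{-2\ell}dy\ll1/X$ by Theorem~\ref{thm:mean}.

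If $y$ has distance at least $1/X$ from $\frac1g\Z$, then $\ell(y)\gg1$. This follows from~\eqref{eq:minor} and the case $d=2$ of Lemma~\ref{lem:limit}, in which $\Re\Lambda(r,\xi)>0$ unless $r\in\Z$ and $\xi=0$. These $y$ therefore contribute $\Oh(e^{-c\theta}/(X\sqrt k))=o(1/(X\sqrt{\theta k}))$ to the inversion integral.

Now let $|y|\le1/X$. Comparing $e(hy)$ with $e(p_1hy)$ for $X/(2p_1^2)<h\le X/(2p_1)$ shows that $1-|\varphi(y)|\gg(Xy)^2/N$. Moreover, $\|\psi\|^2\le2\|\psi+hy\|^2+2(hy)^2$, and the mean of $(hy)^2$ over $\Se(X)$ is $\Oh((Xy)^2/N)$. Thus~\eqref{eq:Phi} gives
\[
|\Phi(y,\psi)|\le\exp\bigl(-c\theta(Xy)^2-ck\|\psi\|^2\bigr).
\]
By dominated convergence, this region contributes $(1+o(1))/(2\pi\sqrt{\Var Y\Var W})$.

It remains to treat the $y$ within $1/X$ of $j/g$ for $0<j<g$. If $d=2$, then $\Phi(y+j/g,\psi-j/g)=\Phi(y,\psi)$, and summing over $j$ produces the factor $\chi(n,k)$. If $d\ge3$, then \eqref{eq:Phi} with $a=1$ or $a=2$ gives $|\Phi|\le e^{-ck}$ there, which is negligible. The theorem now follows from~\eqref{eq:var}.
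\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:all} and~\ref{thm:large} determine $P(n,k)$ asymptotically for every $n$ and all weights with
\[
(1/m+\eps)\log n\le k\le(1-\eps)|\Se(n)|.
\]
Theorem~\ref{thm:small} shows that the constant $1/m$ is optimal, and that the failure for smaller multiples of $\log n$ is confined to a sparse set of integers. In particular, for any $c>0$, almost all $n\le X$ that satisfy the congruence condition have $\exp\bigl((c(m-1)+o(1))\log X\log\log X\bigr)$ representations of weight $\lfloor c\log X\rfloor$. Low cost and high redundancy can therefore be had together.

Two questions are not settled here. We do not know whether~\eqref{eq:main} holds for every $n$ at the critical value $\theta=1$. We also have no asymptotic formula for weights as small as $\log n/\log\log n$, the order of magnitude found in~\cite{KSW}.

\end{document}
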